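# Steady currents through an interacting sample: strong interactions and bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite sample of interacting fermions coupled to free leads at positive temperature. We prove that the current is asymptotically almost periodic, so that its ergodic limit exists, and that this limit does not depend on how the bias is switched on. For a class of leads that includes three-dimensional electrodes, neither the interaction nor the tunnelling needs to be small. For standard one-dimensional leads we treat, under non-resonance conditions, arbitrary interactions at weak tunnelling and weak interactions in the presence of bound states. In all these cases, a nonzero pair interaction between the two contact sites makes the current converge without time averaging.

## 1. Known results and what is new

Cornean, Gianesello and Zagrebnov [1] consider non-interacting fermions on a finite sample coupled to two semi-infinite chains. The coupled system starts in equilibrium, and a bias is then switched on. They prove that the ergodic limit of the current exists and depends neither on the switching nor on the measuring site. They also show that persistent oscillations vanish far inside the lead, and they derive a Landauer formula.

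To my knowledge, the best results with interactions are the following.

* Moldoveanu, Cornean and Pillet [2, 3], building on [4, 5], prove convergence to a steady state when the interaction is small **and** the one-particle Hamiltonian has no eigenvalues or real resonances. Cornean and Marcelli [6] treat the Hartree model under the same two restrictions.
* Weakly coupled small systems relax under a Fermi golden rule hypothesis [7, 8, 9]. That hypothesis fails, for example, when the sample's transition energies lie outside the bands. For that regime, [10] computes the first terms of an expansion in the tunnelling.

Existence of the ergodic current for general interactions is conjectured in [2, §VI]. Both [3] and [6] list bound states and strong interactions as open problems.

Theorem 1 and Corollary 2 below extend the conclusions of [1] to three new situations:

* **(A)** all interactions and all tunnelling strengths, for sufficiently regular leads;
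* **(B)** the leads of [1], with arbitrary interaction strength and weak tunnelling, without a golden rule hypothesis;
* **(C)** the leads of [1], with weak interaction and with bound states allowed.

I do not prove the conjecture of [2] in full. For the single-site contacts of [1], the case where tunnelling and interaction are both large remains open, as do the resonant cases excluded below. Zero temperature is not treated.

## 2. The model and the theorem

The sample has a finite-dimensional one-particle space $\mathfrak h_S$. Lead $j=1,\dots,m$ has a space $\mathfrak h_j$, a bounded Hamiltonian $h_j$ that includes the final bias, and a contact vector $\chi_j$. We take $\chi_j$ cyclic for $h_j$, since the rest of the lead is decoupled.

We assume that the spectral measure of $\chi_j$ is $\rho_j(E)\,dE$, where $\rho_j$ is continuous, positive on a bounded open interval $B_j$, and zero elsewhere. Thus $\mathfrak h_j=L^2(B_j)$ and $\chi_j=\sqrt{\rho_j}$. The endpoints of the $B_j$ are the *band edges*.

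Put $\mathfrak h_R=\bigoplus\mathfrak h_j$, $h=\bigoplus h_j$ and $\mathcal O=\mathrm{CAR}(\mathfrak h_S\oplus\mathfrak h_R)$, with $a(\psi)$ antilinear in $\psi$. The Hamiltonian is
$$H=d\Gamma(h)+V,\qquad V=H_S+\sum_j\big(d_j^*a(\chi_j)+a^*(\chi_j)d_j\big),\qquad d_j=a(\varphi_j).$$
Here $\varphi_j\in\mathfrak h_S$ includes the tunnelling amplitude, and $H_S\in\mathrm{CAR}(\mathfrak h_S)$ is any self-adjoint number-conserving operator. Let $\alpha_t$ and $\alpha^0_t$ be the dynamics generated by $H$ and $d\Gamma(h)$, and write $d_j(t)=\alpha_t(d_j)$. The symbol $d^\#$ stands for $d$ or $d^*$. The current into lead $j$ is
$$J_j=i\big(d_j^*a(\chi_j)-a^*(\chi_j)d_j\big).$$

Fix Fermi functions $f_j(E)=(1+e^{\beta_j(E-\mu_j)})^{-1}$ with $0\le\beta_j<\infty$. Let $\omega_f$ be the quasi-free state with density $\frac12\oplus\bigoplus f_j(h_j)$. A state is called *normal* if it is normal with respect to $\omega_f$. The conserved sample observables are
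$$\mathcal Z=\{z\in\mathrm{CAR}(\mathfrak h_S)\text{ even}:\ [z,H_S]=[z,d_j^\#]=0\text{ for all }j\}.$$

A *chain* is a lead $\ell^2(\mathbb N_0)$ with nearest-neighbour hopping $t_L>0$, constant potential $v_j$, and finitely supported $\chi_j$. It is *standard* if $\chi_j=\delta_0$, as in [1, 2, 3]. Beyond the support of $\chi_j$, the current at site $n$ is $J_{j,n}=it_L(a_{n-1}^*a_n-a_n^*a_{n-1})$.

An *addition energy* of a number-conserving Hamiltonian is an $(n+1)$-particle eigenvalue minus an $n$-particle eigenvalue. We assume one of the following.

**(A)** Each $\sqrt{\rho_j}$ lies in the Sobolev space $H^q(\mathbb R)$ for some $q>1$. There is no condition on $H_S$ or $\varphi_j$.

**(B)** The leads are standard chains, no addition energy of $H_S$ is a band edge, and the $\varphi_j$ are sufficiently small.

**(C)** The leads are standard chains and $H_S=d\Gamma(h_S)+W$ with $\|W\|$ sufficiently small. The coupled one-particle Hamiltonian $\mathsf h$ of the model with $W=0$ has a finite-dimensional singular subspace $\mathfrak h_{pp}$, and
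$$\int\|P_Se^{it\mathsf h}P_{ac}P_S\|\,dt<\infty,$$
where $P_S$ projects onto $\mathfrak h_S$. No addition energy of $d\Gamma(\mathsf h|_{\mathfrak h_{pp}})$ is a band edge.

In (B) and (C), the smallness threshold depends on the remaining data, including the temperatures. The integral condition in (C) is the dispersive hypothesis of [2, 3, 6], except that eigenvalues are now allowed.

**Theorem 1.** *Assume (A), (B) or (C), and let $\omega$ be a normal state.*

*(i) For every $A\in\mathcal O$, the function $\omega(\alpha_tA)$ is the sum of an almost periodic function and a function tending to $0$ as $t\to\infty$. In particular, $\omega_+(A)=\lim_{T\to\infty}\frac1T\int_0^T\omega(\alpha_tA)\,dt$ exists.*

*(ii) The steady current $I_j=\omega_+(J_j)$ depends on $\omega$ only through $\omega|_{\mathcal Z}$. It satisfies the Meir–Wingreen formula*
$$I_j=2\pi\int_{B_j}\rho_j\,\big[(1-f_j)\,d\mu_j^<-f_j\,d\mu_j^>\big],$$
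*where $\omega_+(d_j^*d_j(t))=\int e^{-itE}d\mu_j^<$ and $\omega_+(d_j(t)d_j^*)=\int e^{-itE}d\mu_j^>$.*

*(iii) If lead $j$ is a chain, then $\omega_+(J_{j,n})=I_j$. Moreover, $\lim_n\omega(\alpha_tJ_{j,n})=0$ for each fixed $t$, and*
$$\lim_{n\to\infty}\limsup_{t\to\infty}|\omega(\alpha_tJ_{j,n})-I_j|=0.$$

*(iv) Suppose each $d_j$ is a linear combination of operators $[\{[H_S,d_i^\#],d_k^\#\},d_l^\#]$. Then $\omega(\alpha_tA)$ converges for every even $A$ in the $C^*$-algebra generated by the lead fields and the $d_j(t)$. The limit depends only on $\omega|_{\mathcal Z}$. In particular, $\omega(\alpha_tJ_j)\to I_j$.*

The formula in (ii) was derived in [11], assuming that a steady state exists.

**Corollary 2 (partition-free setting).** *Start from the $(\beta,\mu)$ equilibrium state of the coupled, interacting, unbiased system. Switch on piecewise continuous biases $v_j(t)$ that equal $v_j$ for $t\ge t_1$. Suppose the final model, with $\beta_j=\beta$ and $\mu_j=\mu+v_j$, satisfies (A), (B) or (C). Then the conclusions of Theorem 1 hold, and $I_j$ is independent of $t_1$ and of the switching profile.*

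*Proof.* The initial state is normal by Araki's perturbation theory [12, §5.4.1]. The evolution up to any finite time is an inner automorphism composed with a quasi-free automorphism preserving $\omega_f$. It therefore preserves normality. It also fixes $\mathcal Z$ pointwise. Apply Theorem 1 to the state at time $t_1$. ∎

**Examples.**

1. *Electrodes.* Take the half-space $\mathbb Z^{D-1}\times\mathbb N_0$, $D\ge3$, contacted at a surface site. Then $\rho$ is the convolution of a semicircle law with $D-1$ arcsine laws. Its Fourier transform is $O(|t|^{-5/2})$, so $\rho\in H^s$ for $s<2$. It is positive inside the band, and near an edge $E_0$ it is $|E-E_0|^{D/2}$ times a smooth positive function. Hence (A) holds for $1<q<5/4$.

2. *Chains with one extra hopping term.* Take $\chi=\delta_0-\delta_r/(r+1)$ with $r\ge2$ even. Its sine transform is proportional to $\sin k-\sin((r+1)k)/(r+1)$. So $\rho$ is positive in the band and vanishes to order $5/2$ at the edges, and (A) holds. Thus an arbitrarily small change of the contacts in [1] gives Theorem 1 for all interactions, tunnelling strengths and biases.

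3. *Interactions remove persistent oscillations.* For $H_S=d\Gamma(h_S)+\frac12\sum_{x\ne y}w(x,y)n_xn_y$ with $w$ symmetric,
$$[\{[H_S,a_x],a_x^*\},a_y]=w(x,y)\,a_y\qquad(x\neq y).$$
So (iv) applies whenever the two contact sites interact, however weakly. It also applies to the Anderson impurity model with any $U\ne0$. There $\mathcal Z=\mathbb C$, so under (A) all normal states converge on even observables to a single steady state.

**Method and credit.** Section 3 identifies the relevant conserved quantities at infinite temperature. Sections 4 and 5 derive the theorem from a finite-memory estimate (M), which is immediate under (A). Section 6 proves (M) under (B) and (C).

We use the standard asymptotic fields of Hepp and Robinson, and Araki–Wyss doubling. The picture of a lead as a tape of incoming, active and outgoing modes also underlies the numerical method of [13]. Section 6 uses an inequality of Lasota–Yorke type.

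## 3. The algebra generated by the asymptotic fields

This section does not use (A), (B) or (C). For $\psi\in\mathfrak h_j$ put $c_\psi(t)=\langle\psi,e^{ith}\chi_j\rangle$. The derivative of $\alpha_s(a(e^{-ish}\psi))$ is $-ic_\psi(s)d_j(s)$. If $c_\psi\in L^1$, the norm limits $a_\pm(\psi)$ as $s\to\pm\infty$ therefore exist, and for every $s$
$$a_\pm(\psi)=\alpha_s(a(e^{-ish}\psi))-i\int_s^{\pm\infty}c_\psi(t)\,d_j(t)\,dt.\tag{1}$$

For $\vartheta\in C_c^\infty(B_j)$, the vector $\psi_\vartheta=\bar\vartheta/\sqrt{\rho_j}$ has $c_{\psi_\vartheta}(t)=\check\vartheta(t):=\int e^{itE}\vartheta(E)\,dE$. These vectors are dense. We obtain $*$-morphisms $\gamma_\pm:a(\psi)\mapsto a_\pm(\psi)$ with $\alpha_t\gamma_\pm=\gamma_\pm\alpha_t^0$.

Work in the representation given by the tracial state, with Hilbert space $L^2(\mathrm{tr})$. Let $\mathcal R$ be the von Neumann algebra generated by all $a_+(\psi)$ and $a_-(\psi)$, and put $\mathcal A=\mathcal O\cap\mathcal R$. Both algebras are invariant under $\alpha_t$ and parity. By (1),
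$$d_j[\vartheta]:=\frac1{2\pi}\int\check\vartheta(t)d_j(t)\,dt=\frac{i}{2\pi}\big(a_+(\psi_\vartheta)-a_-(\psi_\vartheta)\big)\in\mathcal A,\tag{2}$$
$$\{a_\pm(\psi),d_k^\#(s)\}=-i\int_s^{\pm\infty}c_\psi(t)\{d_j(t),d_k^\#(s)\}\,dt.\tag{3}$$
Let $\mathfrak g$ be the norm-closed span of the operators $\{d_i^\#(s),d_l^\#(s')\}$. Write $[\cdot,\cdot\}$ for the graded commutator.

**Lemma 3.**

*(a) $[k,d_j^\#(t)]\in\mathcal R$ for all $k\in\mathfrak g$.*

*(b) Every even element of the centre of $\mathcal R$ lies in $\mathcal Z$.*

*(c) For even $A\in\mathcal A$ there is $z\in\mathcal Z$ such that $\frac1n\sum_{k=0}^{n-1}\lambda^{-k}\alpha_k(A-z)\to0$ in $L^2(\mathrm{tr})$ for every $|\lambda|=1$.*

*Proof.* (a) Write $\alpha_t=e^{-it\mathsf L}$ on $L^2(\mathrm{tr})$, and let $Y^\perp$ be the component of $Y$ orthogonal to $\mathcal R$. The map $Y\mapsto Y^\perp$ commutes with $\mathsf L$ and with left and right multiplication by $\mathcal R$. Say that $Y$ *avoids* an open set $G$ if $1_G(\mathsf L)Y^\perp=0$. By (2), $d_j(t)$ avoids $B_j$ and $d_j^*(t)$ avoids $-B_j$.

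*Claim.* Let $Y$ be a polynomial of definite parity in the $d_k^\#(s)$ that avoids $G$. Then $[d_j(t),Y\}$ avoids $G+B_j$, and $[d_j^*(t),Y\}$ avoids $G-B_j$.

The second assertion follows from the first by taking adjoints. Every point of $G+B_j$ has a neighbourhood $G'$ with $G'-\overline{B'}\subset G$ for some nonempty open interval $B'\subset B_j$. Let $\vartheta\in C_c^\infty(B')$. The operator $a_-(\psi_\vartheta)$ has $\mathsf L$-spectrum in $B'$, and spectra add under multiplication. Since
$$[a_-(\psi_\vartheta),Y\}^\perp=[a_-(\psi_\vartheta),Y^\perp\},$$
the operator $[a_-(\psi_\vartheta),Y\}$ avoids $G'$.

By (3) and the Leibniz rule, this operator equals $-i\int\check\vartheta(t)K(t)\,dt$ for a bounded function $K$ independent of $\vartheta$. Here $K(t)=0$ for large positive $t$, and $K(t)=[d_j(t),Y\}$ for large negative $t$.

So the bounded function $1_{G'}(\mathsf L)K(t)^\perp$ is supported in a half-line, and its Fourier transform vanishes on $B'$. That transform is the boundary value of a function holomorphic in a half-plane, so it vanishes identically. Hence $[d_j(t),Y\}$ avoids $G'$ for large negative $t$.

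Finally, $d_j(t)$ is entire in $t$. Indeed, $h$ is bounded, so the interaction-picture propagator solves a linear equation with entire coefficient $\alpha^0_t(V)$. The claim follows for all $t$.

Now let $k=\{d_i^\#(s),d_l^\#(s')\}$ and $\mathsf T=[k,\cdot]$. On $L^2(\mathrm{tr})$ we have $\mathsf T^*=[k^*,\cdot]$. By the Jacobi identity and the claim, $\mathsf T$ changes an avoided set $G$ into $G+\Gamma$, and $\mathsf T^*$ changes it into $G-\Gamma$. Here $\Gamma=\pm B_i\pm B_l$ is an open interval.

For $Y=d_j^\#(t)$, the vector $(\mathsf T\mathsf T^*)^n\mathsf TY$ therefore avoids any given bounded interval for all large $n$. But $\mathsf TY\perp\ker\mathsf T\mathsf T^*$. By the spectral theorem, $\mathsf TY$ lies in the closed span of $\{(\mathsf T\mathsf T^*)^n\mathsf TY:n\ge n_0\}$ for every $n_0$. Hence $(\mathsf TY)^\perp=0$.

(b) Let $z$ be an even central projection of $\mathcal R$. If $\delta$ is a graded derivation and $\delta z$ commutes with $z$, then $\delta z=2z\,\delta z$, which forces $\delta z=0$.

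For $k\in\mathfrak g$, formula (3), the Jacobi identity and (a) give $[k,a_\pm^\#(\psi)]\in\mathcal R$. Thus $[k,\cdot]$ preserves $\mathcal R$, so $[k,z]=0$. Hence $z$ is central in $(\mathcal R\cup\mathfrak g)''$. By (3) and (a), this larger algebra is preserved by $[d_j^\#(t),\cdot\}$. So $z$ commutes with every $d_j^\#(t)$, and by (1) with every lead field.

Expanding $z$ in Majorana monomials now shows that $z\in\mathrm{CAR}(\mathfrak h_S)$. The even centre is thus a finite-dimensional commutative algebra invariant under the continuous group $\alpha_t$, so it is fixed pointwise. This gives $[H_S,z]=[V,z]=0$.

(c) By the mean ergodic theorem, the averages of $\lambda^{-k}\alpha_kA$ over positive $k$ and over negative $k$ have the same limit $A_\lambda\in\mathcal R$. Since $A$ is even and $e^{-ith}\psi\to0$ weakly,
$$[a^\#_\pm(\psi),\alpha_tA]=\alpha_t[a^\#(e^{-ith}\psi),A]+o(1)\to0\qquad(t\to\pm\infty).$$
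So $A_\lambda$ is central in $\mathcal R$, and lies in $\mathcal Z$ by (b). As $\alpha_1$ fixes $\mathcal Z$, we have $A_\lambda=0$ for $\lambda\ne1$. Take $z=A_1$. ∎

## 4. The leads as a shift

Rescale the energy so that all closed bands, and the addition energies in (B) and (C), lie in $(-1,1)$. Let
$$\mathfrak k=L^2(-\pi,\pi)\otimes\mathbb C^m\otimes\mathbb C^2,$$
with $h$ acting as multiplication by $E$. The functions $e^{ixE}/\sqrt{2\pi}$ decompose $\mathfrak k$ into finite-dimensional *sites* $x\in\mathbb Z$, and $e^{ih}$ is the shift $x\mapsto x+1$. Embed $\mathfrak h_j$ in $\mathfrak k$ by
$$\psi\mapsto\zeta_j\psi\otimes e_j\otimes\big(\sqrt{f_j},\sqrt{1-f_j}\big),$$
where $\zeta_j(E)$ is a phase chosen below.

Put $\mathfrak d=\mathfrak k\ominus\mathfrak h_R$, $\mathcal D=\mathrm{CAR}(\mathfrak d)$ and $\widetilde{\mathcal O}=\mathrm{CAR}(\mathfrak h_S\oplus\mathfrak k)$. Both dynamics extend to $\widetilde{\mathcal O}$. The algebra $\mathcal D$ is decoupled, and $\gamma_-$ extends to $\mathrm{CAR}(\mathfrak k)$ as the identity on $\mathcal D$. For $\psi\in\mathfrak k$ write $\psi(t)=e^{ith}\psi$.

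**Lemma 4.** *Under (A), with $\zeta_j=1$, we have $\|1_{|x-t|\ge r}\chi_j(t)\|\le Cr^{-q}$.*

*For standard chains put $q=0.74$. There are phases $\zeta_j$ and decompositions $\chi_j=\sum_{E\in\partial B_j}\chi_{j,E}$ such that*
$$\|1_{x\ge t+r}\chi_j(t)\|\le C_Nr^{-N}\ \ (\forall N),\qquad \|1_{x\le t-r}(h-E)^k\chi_{j,E}(t)\|\le Cr^{-(k+1)q}\ \ (k=0,1).\tag{4}$$

*Proof.* Under (A), the functions $\chi_j(t)$, $0\le t\le1$, are bounded in $H^q$ of the circle. Other values of $t$ follow by shifting.

For a standard chain with band $(E_-,E_+)$, put $\varrho(E')=(E'-E_-)(E_+-E')$, so that $\sqrt{\rho_j}=c\varrho^{1/4}$. Take $\zeta_j=e^{-iS}$ with $S'=\varrho^{-1.01}$. Define $\chi_{j,E}$ by a smooth partition of unity that separates the two edges.

With $y=x-t$, the components to be estimated have the form
$$\int e^{-i(yE'+S(E'))}g(E')\,dE',\qquad |g^{(l)}|\le C_l\varrho^{1/4-l}.$$
Wherever $|y+S'|\ge c(|y|+S')$, each integration by parts gains a factor
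$$C\varrho^{-1}(|y|+\varrho^{-1.01})^{-1}\le C|y|^{-1/101},$$
and there are no boundary terms. For $y>0$ this applies on the whole band, which proves the first bound.

For $y\le-r$ it applies after a smooth cutoff to $\varrho\ge\delta:=(2/r)^{1/1.01}$. The remainder is supported in $\varrho\le2\delta$ and has $L^2$ norm $O(\delta^{3/4+k})=O(r^{-(k+1)q})$. ∎

### Truncated dynamics

Let $\mathcal B_\ell$ be the algebra of the sample and the sites $x\ge-\ell$. Let $U(t,s)$ be the propagator of $V(t)=\alpha_t^0(V)$, and put $U(t)=U(t,0)$. Then $\alpha_tY=U(t)^*\alpha_t^0(Y)U(t)$. Define $V_\ell$ and $U_\ell$ in the same way, with $\chi_j(t)$ replaced by $1_{x\ge-\ell}\chi_j(t)$. Lemma 4 gives
$$\|U(t,s)-U_\ell(t,s)\|\le C(t-s)\ell^{-q}\qquad(-\ell/2\le s\le t).\tag{5}$$

Put $\varepsilon(r)=Cr^{1-q}$ under (A), and $\varepsilon(r)=Cr^{-200}$ for standard chains. Let $Y$ belong to the algebra of the sites $x>n$. Then $\|[V(t),Y]\|\le C\sum_j\|1_{x>n}\chi_j(t)\|\,\|Y\|$. Integration gives
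$$\|[U(t,s),Y]\|,\ \|[U_\ell(t,s),Y]\|\le\varepsilon(n-t)\|Y\|\qquad(s\le t<n).\tag{6}$$
Since $\gamma_-(Y)=\lim_{s\to\infty}U(0,-s)YU(0,-s)^*$, it follows that
$$\|\gamma_-(Y)-U(0,-s)YU(0,-s)^*\|\le\varepsilon(n+s)\|Y\|\qquad(s\ge0,\ n+s>0).\tag{7}$$

### Two reference states

Let $Q$ and $Q^0$ be the projections in $\mathfrak k$ onto the directions $(1,0)$ and $(1,i)$ of $\mathbb C^2$. Their compressions to $\mathfrak h_j$ are $f_j(h_j)$ and $\frac12$. We call the quasi-free states with densities $Q$ and $Q^0$ the two *seas*. Each is pure, $\alpha^0$-invariant and a product over sites. The following applies to either sea.

Because $0<f_j<1$ on the closed bands, $\mathfrak d$ projects onto both the range and the kernel of the sea's density. So every quasi-particle creation operator is a field in $\mathcal D$ plus a quasi-particle annihilation operator. By induction on the number of quasi-particles, **the sea vector is cyclic for $\mathcal D$**.

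Let $\mathcal F$ be the graded tensor product of the sample's Fock space and the sea's GNS space. For the sea $Q$, the state $\omega_f$ is the restriction of a density matrix on $\mathcal F$. Hence so is every normal state.

For finite $\Lambda\subset\mathbb Z$, let $p_\Lambda$ be the minimal projection in the algebra of the sites $\Lambda$ that supports the sea, and put $\hat p_\Lambda=\gamma_-(p_\Lambda)$. In any representation, let $p_n$ and $\hat p_n$ be the strong limits of $p_{(n,L]}$ and $\hat p_{(n,L]}$ as $L\to\infty$. By (7), $\|p_n-\hat p_n\|\le\varepsilon(n)$ for $n\ge1$.

Define two weak-$*$ compact convex sets of states on $\widetilde{\mathcal O}$:
$$\mathcal S=\{\sigma:\sigma(\hat p_\Lambda)=1\text{ for all }\Lambda\subset\{x>0\}\},\qquad \mathcal S_\infty=\{\sigma:\sigma(\hat p_\Lambda)=1\text{ for all }\Lambda\}.$$
Since $\alpha_1\hat p_\Lambda=\hat p_{\Lambda+1}$, the map $\alpha_1$ is a contraction for the seminorm
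$$|Y|_{\mathcal S}=\sup_{\sigma\in\mathcal S}|\sigma(Y)|.$$
A state $\sigma$ lies in $\mathcal S_\infty$ exactly when $\sigma\circ\gamma_-$ is the sea. So $\mathcal S_\infty$ is invariant under all $\alpha_t$.

**Lemma 5.**

*(a) Let $Y^{(n)}$ be the partial expectation of $Y$ in the sea on the sites $x>n$. Then $|Y-Y^{(n)}|_{\mathcal S}\le4\varepsilon(n)\|Y\|$. Consequently the unit ball of $\mathcal B_\ell$ is totally bounded for $|\cdot|_{\mathcal S}$.*

*(b) The density matrices on $\mathcal F$ that lie in $\mathcal S$ are weak-$*$ dense in $\mathcal S$.*

*(c) If $\omega$ is a density matrix on $\mathcal F$, the norm distance from $\omega\circ\alpha_n$ to $\mathcal S$ tends to $0$. All limit points of $\omega\circ\alpha_t$ as $t\to\infty$ lie in $\mathcal S_\infty$.*

*Proof.* (a) We may assume $Y$ is local. For $p=p_{(n,L]}$ with $L$ large, $p(Y-Y^{(n)})p=0$. Also $\|Y^{(n)}\|\le\|Y\|$, and $\sigma(1-p)^{1/2}\le\varepsilon(n)$ on $\mathcal S$. The bound follows by Cauchy–Schwarz. For $Y\in\mathcal B_\ell$, the element $Y^{(n)}$ lies in a fixed finite-dimensional algebra.

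(b) Restrict $\sigma\in\mathcal S$ to the sample and the sites $[-L,L]$, and extend by the sea. The resulting density matrices $\sigma_L$ tend to $\sigma$, and
$$\sigma_L(1-\hat p_0)\le\sigma_L(1-\hat p_{(0,n]})+2\varepsilon(n).$$
Thus $\sigma_L(\hat p_0)\to1$. Compress $\sigma_L$ by $\hat p_0$ and normalize.

(c) On $\mathcal F$ we have $p_n\to1$, so $\omega(\hat p_n)\to1$. Compressing $\omega$ by $\hat p_n$ gives the first assertion. The second follows from $\omega(\hat p_{\Lambda+n})\to1$ and the invariance of $\mathcal S_\infty$. ∎

### The finite-memory property

For integers $0\le t\le\ell$ and $Y\in\mathcal B_{\ell+t}$, put
$$Y_{t,\ell}=U_\ell(t)^*\alpha_t^0(Y)U_\ell(t)\in\mathcal B_\ell.$$
The property we need is that, for some $C,\kappa>0$,
$$|\alpha_tY-Y_{t,\ell}|_{\mathcal S}\le C\ell^{-\kappa}\|Y\|.\tag{M}$$
Under (A), it follows from (5) for both seas, with $\kappa=q-1$.

## 5. Proof of Theorem 1, given (M) for both seas

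### Step 1. Compact orbits

Let $A\in\mathcal B_\ell$. Write an integer $t\ge0$ as
$$t=\ell+2\ell+\dots+2^{K-1}\ell+t',\qquad 0\le t'<2^K\ell.$$
Use (M) to approximate $\alpha_{t'}A$ in $\mathcal B_{2^K\ell}$. Then, for $k=K-1,\dots,0$, apply $\alpha_{2^k\ell}$ and use (M) to pass from $\mathcal B_{2^{k+1}\ell}$ to $\mathcal B_{2^k\ell}$. The approximants keep their norm, and earlier errors do not grow in $|\cdot|_{\mathcal S}$.

So $\alpha_tA$ is within $C\ell^{-\kappa}\|A\|$ of the ball of radius $\|A\|$ in $\mathcal B_\ell$, uniformly in $t$. Here $\ell$ can be arbitrarily large. Let $\mathcal X$ be the closure of the image of $\widetilde{\mathcal O}$ in $C(\mathcal S)$. By Lemma 5(a), the contraction $\alpha_1$ has relatively compact orbits in $\mathcal X$.

The map $t\mapsto\alpha_tA$ is uniformly continuous. By Arzelà–Ascoli, the functions $s\mapsto\alpha_{r+s}A$, $r\ge0$, form a relatively compact subset of $C([0,1],\mathcal X)$. For $\sigma\in\mathcal S$,
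$$\sup_{t\ge0}|\sigma(\alpha_{t+r}A-\alpha_{t+r'}A)|\le\sup_{0\le s\le1}|\alpha_{r+s}A-\alpha_{r'+s}A|_{\mathcal S}.$$
So the translates of $\sigma(\alpha_tA)$ are relatively compact in $C_b[0,\infty)$. By Fréchet's criterion, this means that it is an almost periodic function plus a function vanishing at infinity. That class is closed under uniform limits, so Lemma 5(c) proves **(i)**.

We also use the Jacobs–de Leeuw–Glicksberg theorem [14, Ch. 16] in the following form. Let $P$ be a contraction with relatively compact orbits on a separable Banach space. Then:

* $P^{n_k}$ converges strongly to a projection $\Pi$ for some $n_k\to\infty$, and $P^n\to0$ on $\ker\Pi$;
* the averages $\frac1n\sum_{k<n}\lambda^{-k}P^kY$ converge for $|\lambda|=1$, and $\Pi Y=0$ if all their limits vanish.

Apply this to $P=\alpha_1$ on $\mathcal X$. For $\nu\in\mathcal S_\infty$, backward invariance gives $|\nu(Y)|\le|\alpha_nY|_{\mathcal S}$. So $\nu$ vanishes on $\ker\Pi$, and
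$$\nu(Y)=\nu(\Pi Y)=\lim_k\nu(\alpha_{n_k}Y).\tag{8}$$

Call $Y$ *determined* on a set of states if there is $z\in\mathcal Z$ with $\nu(Y)=\nu(z)$ for all $\nu$ in that set. Since $\mathcal Z$ is finite-dimensional, this property survives pointwise limits on the set.

### Step 2. Infinite temperature

In this step the sea is $Q^0$, and we write $\mathcal S^0_\infty$ for the corresponding set. Put $\widetilde{\mathcal A}=C^*(\mathcal A,\mathcal D)$. We show that **every even element of $\widetilde{\mathcal A}$ is determined on $\mathcal S_\infty^0$**.

First let $A\in\mathcal A$ be even. The averages in Lemma 3(c) are bounded and tend to $0$ in $L^2(\mathrm{tr})$. The sea $Q^0$ restricts to the trace on the physical leads. So the averages tend to $0$ on vectors of the form (sample vector) $\otimes$ (sea vector). They commute with $\mathcal D$, so by cyclicity they tend to $0$ strongly on $\mathcal F$.

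By Lemma 5(b), their limits in $\mathcal X$ vanish. Thus $\Pi(A-z)=0$, and (8) shows that $A$ is determined.

Next consider an even product $AD$, with $A\in\mathcal A$ and $D$ a monomial in the fields of $\mathcal D$. Split $\mathfrak d=\mathfrak d_1\oplus\mathfrak d_2$, where in the $j$th component $\mathfrak d_1$ lies over $B_j$ and $\mathfrak d_2$ over its complement. Let $\Omega$ be the GNS vector of $\nu\in\mathcal S^0_\infty$. Then
$$a_-(\xi)\Omega=0\ \text{ if }Q^0\xi=0,\qquad a_-^*(\xi)\Omega=0\ \text{ if }Q^0\xi=\xi.$$

The space $\mathfrak d_2$ is $Q^0$-invariant. Normal ordering therefore replaces the product of the $\mathfrak d_2$ factors in $\nu(AD)$ by its sea expectation.

The spaces $\mathfrak d_1$ and $\mathfrak h_R$ have the same image under $Q^0$, and the same image under $1-Q^0$. So for $\xi\in\mathfrak d_1$ we have $a^\#(\xi)\Omega=a_-^\#(\psi)\Omega$ for some $\psi\in\mathfrak h_R$ independent of $\nu$. The field $a_-^\#(\psi)$ belongs to $\mathcal A$ and anticommutes with the fields of $\mathcal D$.

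Removing the factors one at a time gives $\nu(AD)=\nu(A')$, with $A'\in\mathcal A$ even and independent of $\nu$. Such products span a dense subspace of the even part of $\widetilde{\mathcal A}$, which completes the step.

### Step 3. Finite temperature

Now the sea is $Q$. We show that **every even $A\in\mathcal A$ is determined on $\mathcal S_\infty$**. The idea is to replace the past input by infinite-temperature input without changing the long-time behaviour.

Let $\mathcal O_{ev}$ be the even part of $\mathcal O$. By Krein–Milman, it suffices to treat those $\nu\in\mathcal S_\infty$ whose restriction is extreme in $\mathcal S_\infty|_{\mathcal O_{ev}}$. Let $\Omega$ be the GNS vector of such a $\nu$, and put
$$\mathcal H_-=\overline{\gamma_-(\mathrm{CAR}(\mathfrak k))\Omega}.$$
This is a copy of the sea's GNS space. We claim that
$$\langle\Psi,\alpha_{n_k}(A)\Psi\rangle\to\nu(A)\qquad\text{for every unit vector }\Psi\in\mathcal H_-.\tag{9}$$

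By cyclicity, we may take $\Psi$ proportional to $D\Omega$, with $D\in\mathcal D$ and $\|D\|<1$. Let $\Psi'$ be the unit vector proportional to $(1-D^*D)^{1/2}\Omega$. Since $\mathcal D$ commutes with $\mathcal O_{ev}$, the state $\nu$ is, on $\mathcal O_{ev}$, a proper convex combination of the two vector states.

Compose these states with $\alpha_{n_k}$. Their limit points lie in $\mathcal S_\infty$, because $\hat p_n\to1$ on $\mathcal H_-$. By (8), their convex combination tends to $\nu$ on $\mathcal O_{ev}$. Extremality gives (9).

At each site $x$, choose an even unitary $g_x$ taking the $Q$-sea vector to the $Q^0$-sea vector. Put $g_\Lambda=\gamma_-(\prod_{x\in\Lambda}g_x)$. By (7) with $s=0$, the norm limit
$$\Phi(Y)=\lim_{L\to\infty}g_{[1,L]}\,Y\,g_{[1,L]}^*$$
exists for local $Y$, hence for all $Y$. The $g_\Lambda$ lie in $\widetilde{\mathcal A}$, so $\Phi$ preserves $\widetilde{\mathcal A}$ and parity.

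Let $\sigma_L$ and $\nu_L$ be the vector states of $g_{[-L,0]}\Omega$ and $g_{[-L,L]}\Omega$. Along a subsequence, $\nu_L\to\nu^0\in\mathcal S_\infty^0$, and then $\sigma_L\to\nu^0\circ\Phi$. The $g_\Lambda$ commute with $\mathcal Z$, so $\nu^0=\nu$ on $\mathcal Z$.

We have $\sigma_L\in\mathcal S$, and $\sigma_L(\Pi A)=\nu(A)$ by (9). Since $\Pi A$ is a continuous function on $\mathcal S$,
$$\nu(A)=(\nu^0\circ\Phi)(\Pi A)=\lim_k\nu^0\big(\Phi(\alpha_{n_k}A)\big)=\lim_k\nu(z_k).$$
Here $z_k\in\mathcal Z$ comes from Step 2 and does not depend on $\nu$. So $A$ is determined.

Together with Lemma 5(c), this shows that for each even $A\in\mathcal A$ there is $\bar A\in\mathcal Z$ such that
$$\lim_{t\to\infty}\omega(\alpha_tA)=\omega(\bar A)\qquad\text{for all normal }\omega.\tag{10}$$

### Step 4. The currents

**Proof of (ii).** Extend $\omega$ to a density matrix on $\mathcal F$. By Step 1 and Lemma 5(c), its ergodic limit $\omega_+$ is an invariant state in $\mathcal S_\infty$. Drop the index $j$, and put $\chi'=(1-Q)\chi$ and $\chi''=Q\chi$.

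The functions $c_{\chi'}$ and $c_{\chi''}$ are the Fourier transforms of $\rho(1-f)$ and $\rho f$. They are integrable because $\rho\in H^{3/4}$. Also
$$\omega_+(d^*a_-(\chi'))=\omega_+(a_-(\chi'')d^*)=0.$$
Since $d^*a(\chi)=d^*a(\chi')-a(\chi'')d^*$, formula (1) gives
$$i\,\omega_+(d^*a(\chi))=\int_{-\infty}^0\big[c_{\chi'}(t)\,\omega_+(d^*d(t))-c_{\chi''}(t)\,\omega_+(d(t)d^*)\big]dt.$$
Adding the complex conjugate extends the integral to $\mathbb R$. Fourier inversion then gives the stated formula.

For real $\vartheta\in C_c^\infty(B)$, we have $\int\vartheta^2d\mu^<=\omega_+(d[\vartheta]^*d[\vartheta])$, and similarly for $\mu^>$. By (2) and (10), the restrictions of both measures to $B$ depend only on $\omega|_{\mathcal Z}$.

**Proof of (iii).** The difference $J_j-J_{j,n}$ is the time derivative of the particle number on the first $n$ sites of the chain. So its ergodic mean is zero.

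Since $f_j(h_j)$ is a real symmetric matrix, $\omega_f(J_{j,n})=0$. Wick's theorem then gives $\omega_f(A^*J_{j,n}A)\to0$ for every polynomial $A$ in the fields. Hence the expectation of $J_{j,n}$ tends to $0$ in every normal state, including $\omega\circ\alpha_t$.

For the last assertion use the sine transform, in which $\delta_n=\sqrt{2/\pi}\,\sin((n+1)k)$ and $h_j=v_j+2t_L\cos k$. Take $\vartheta\in C_c^\infty(0,\pi)$ close to $1$ in $L^2$. Uniformly in $n$, the vector $\delta_n$ is then close to a fixed linear combination of $\psi_n^\pm=\vartheta e^{\pm i(n+1)k}$.

For $\pm t\ge0$, non-stationary phase gives $|c_{\psi_n^\pm}(t)|\le C(n+|t|)^{-2}$. By (1), $\|a(\psi_n^\pm)-a_\pm(\psi_n^\pm)\|\to0$. So the distance from $J_{j,n}$ to the even part of $\mathcal A$ tends to $0$, and (10) finishes the proof.

**Proof of (iv).** The operator $[H,d_i^\#]-[H_S,d_i^\#]$ is a lead field. Hence
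$$\{[H_S,d_i^\#],d_k^\#\}=-i\,\partial_t\{d_i^\#(t),d_k^\#\}\big|_{t=0}\in\mathfrak g.$$
By Lemma 3(a) and the hypothesis, each $d_j$ lies in $\mathcal A$. So do all $d_j(t)$ and, by (1), all lead fields. Apply (10). ∎

## 6. Proof of (M) under (B) and (C)

Here $q=0.74$, so (5) is not enough, and we must use oscillation at the band edges. Fix either sea.

The *reference model* has $\varphi_j=0$ in (B), and $W=0$ in (C). The parameters $(H_S,\varphi_1,\dots,\varphi_m)$ range over a bounded neighbourhood of their reference values, and all constants are uniform there. By (7), each $\hat p_\Lambda$ is norm continuous in the parameters.

For $E\in\partial B_j$ put $X_{j,E}(t)=\int_0^te^{iEs}d_j(s)\,ds$. Let $\mathrm H(M,T)$ be the statement
$$|X_{j,E}(t)|_{\mathcal S}\le Mt^{1/3}\qquad\text{for all }j,\ E\in\partial B_j,\text{ and integers }1\le t\le T.$$

**Lemma 6.** *Assume $\mathrm H(M,T)$. For integers $1\le t\le\min(\ell,T)$ and $Y\in\mathcal B_{\ell+t}$,*
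$$|\alpha_tY-Y_{t,\ell}|_{\mathcal S}\le C_M(t/\ell)^{5/7}\ell^{-0.01}\|Y\|.$$

*Proof.* If $t\le\ell^{1/20}$, this follows from (5), because $5/7+1/70+0.01<q$. So assume $t>\ell^{1/20}$. Let $\Omega$ be the GNS vector of $\sigma\in\mathcal S$, and put
$$\psi_s=U_\ell(s)\Omega,\qquad\xi_s=\psi_s-U(s)\Omega.$$
It suffices to prove $\|\xi_t\|\le C_Mt^{5/7}\ell^{-q}$.

Put $b=\lceil t^{3/7}\rceil$ and $n=\lceil b^{1/3}\rceil$. Then $n\ge\ell^{1/140}$, so $\varepsilon(n)\le C\ell^{-1}$. Split $[0,t]$ into at most $2t/b$ intervals $[s,s']$ with integer endpoints and length at most $b$.

On one such interval let $K=U(s',s)^*U_\ell(s',s)-1$. Then $U(s',s)^*\xi_{s'}=\xi_s+K\psi_s$. By (5),
$$\|\xi_{s'}\|^2\le\|\xi_s\|^2+2|\langle\xi_s,K\psi_s\rangle|+Cb^2\ell^{-2q}.\tag{11}$$
Duhamel's formula gives
$$K=i\int_s^{s'}U(r,s)^*\big(V(r)-V_\ell(r)\big)U(r,s)\,dr+O(b^2\ell^{-2q}).$$

Put $\eta_{j,E}=1_{x<-\ell}\chi_{j,E}(s)$. By (4), $\|\eta_{j,E}\|\le C\ell^{-q}$ and
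$$1_{x<-\ell}\chi_{j,E}(r)=e^{iE(r-s)}\eta_{j,E}+O(b\ell^{-2q}).$$
The operator $a^*(\eta_{j,E})$ commutes with $U_\ell(r,s)$. So its commutator with $U(r,s)$ is $O(b\ell^{-2q})$. Therefore
$$K=i\sum_{j,E}\Big(a^*(\eta_{j,E})\,\alpha_s^0\big(X_{j,E}(s'-s)\big)+\text{h.c.}\Big)+O(b^2\ell^{-2q}).\tag{12}$$

In any representation, a unit vector in the range of $\hat p_n$ defines a state whose composition with $\alpha_n$ lies in $\mathcal S$. Also
$$X_{j,E}(u)=X_{j,E}(n)+e^{iEn}\alpha_n\big(X_{j,E}(u-n)\big)\qquad(u\ge n).$$
The norm of an operator is at most twice its numerical radius. So for integers $0\le u\le b$,
$$\|p_nX_{j,E}(u)p_n\|\le C\big(n+Mb^{1/3}+b\,\varepsilon(n)\big)\le C_Mb^{1/3}.$$

Apply this in the GNS representation composed with $\alpha_s^0$, which turns $p_n$ into $p_{s+n}$. This projection commutes with $a^\#(\eta_{j,E})$. By (6), both $(1-p_{s+n})\psi_s$ and $(1-p_{s+n})\xi_s$ have norm $O(\varepsilon(n))$. Thus (12) gives
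$$|\langle\xi_s,K\psi_s\rangle|\le C_M\|\xi_s\|\,b^{1/3}\ell^{-q}+Cb^2\ell^{-2q}.$$

Let $\delta$ be the maximum of $\|\xi_s\|$ over the endpoints. Summing (11) gives
$$\delta^2\le C_M\big(\delta\,tb^{-2/3}\ell^{-q}+tb\,\ell^{-2q}\big).$$
Hence $\delta\le C_Mt^{5/7}\ell^{-q}$. ∎

The next lemma shows that the hypothesis improves itself.

**Lemma 7.** *For each $M$ there are a constant $C'_M$ and a neighbourhood of the reference parameters in which, for every $T$, the statement $\mathrm H(M,T)$ implies $|X_{j,E}(T)|_{\mathcal S}\le C'_MT^{0.3}$.*

*Proof.* Fix $E$ and $\sigma\in\mathcal S$. Consider the functional
$$\Theta=\sum_{k=0}^{T-1}e^{iEk}\,\sigma\circ\alpha_k$$
on the elements that lower the particle number by one. All operations below preserve this class. For integers $t\ge0$,
$$|\Theta(Y)-e^{iEt}\Theta(\alpha_tY)|\le2t\|Y\|.\tag{13}$$

In this proof $\ell$ and $\ell'$ are powers of $2$. Let $F(\ell)\le T$ be the norm of $\Theta$ on $\mathcal B_\ell$, and put $F_*=\max_\ell\ell^{-0.7}F(\ell)$.

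*A bound in terms of the seminorm.* Suppose $\mathrm{dist}(Z,\mathcal B_{\ell'})\le c\,\ell'^{-0.73}$ for all $\ell'\ge\ell$. We claim that
$$|\Theta(Z)|\le2|Z|_{\mathcal S}F(\ell)+C(c+\|Z\|)\sum_{\ell'>\ell}\ell'^{-0.73}F(\ell').\tag{14}$$

Let $\hat p=\hat p_{(0,L]}$, so that $\Theta(Z)=\Theta(\hat pZ\hat p)$. By (5) and (7) with $s=\ell'^{\,0.01}$,
$$\mathrm{dist}(\hat p,\mathcal B_{\ell'})\le C\ell'^{-0.73}\quad\text{uniformly in }L.\tag{15}$$
Write $\hat pZ\hat p$ as a telescoping sum of its trace-preserving conditional expectations onto $\mathcal B_\ell,\mathcal B_{2\ell},\dots$. This gives (14) with $\|\hat pZ\hat p\|$ in place of $2|Z|_{\mathcal S}$.

There are states $\sigma_L$ with $\sigma_L(\hat p)=1$ and $2|\sigma_L(Z)|\ge\|\hat pZ\hat p\|$. Their limit points lie in $\mathcal S$, so letting $L\to\infty$ proves (14).

By (5) and (14),
$$|\sigma(X_{j,E}(T))|=|\Theta(X_{j,E}(1))|\le CF_*.$$
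It remains to bound $F_*/T^{0.3}$.

*A recursion over scales.* Let $\ell\le T$, and let $Y\in\mathcal B_{2\ell}$ with $\|Y\|\le1$. Then
$$\alpha_\ell Y=Y_{\ell,\ell}+\sum_{k\ge1}Z_k,\qquad Z_k=Y_{\ell,2^k\ell}-Y_{\ell,2^{k-1}\ell}\in\mathcal B_{2^k\ell}.$$
Here $\|Z_k\|\le2$, and Lemma 6 gives $|Z_k|_{\mathcal S}\le C_M2^{-5k/7}\ell^{-0.01}$. Apply (13), and apply (14) to each $Z_k$ at scale $2^k\ell$. Since $0.73>5/7$,
$$F(2\ell)\le2\ell+F(\ell)+C_M\ell^{-0.01}\sum_{k\ge1}2^{-5k/7}F(2^k\ell).\tag{16}$$
For $\ell>T$, this inequality is trivial.

*A limiting functional.* Suppose the lemma fails. Then there are parameters tending to the reference values, together with choices of $T$ and $\sigma$, such that $\mathrm H(M,T)$ holds and $F_*/T^{0.3}\to\infty$. We may take $E$ fixed.

The maximum defining $F_*$ is eventually attained at some $\ell_*\le T$. If $\ell_*>1$, then (16) and $0.7<5/7$ give
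$$F_*\le2T^{0.3}+\big(2^{-0.7}+C_M\ell_*^{-0.01}\big)F_*.$$
So $\ell_*$ stays bounded. Pass to a subsequence along which $\ell_*$ is constant, $F(\ell)/F_*\to G(\ell)\le\ell^{0.7}$, and $\Theta/F_*\to\Theta_\infty$ pointwise on $\bigcup_\ell\mathcal B_\ell$.

The limit $\Theta_\infty$ is nonzero. Indeed, let $Y$ be in the unit ball of $\mathcal B_{\ell_*}$. For $\ell\ge\ell_*$, Lemma 5(a) and (14) give
$$|\Theta(Y-Y^{(n)})|\le C\big(\varepsilon(n)\ell^{0.7}+\ell^{-0.03}\big)F_*.$$
Choosing first $\ell$ and then $n$ large shows that $\Theta/F_*$ has norm at least $\frac12$ on a fixed finite-dimensional space.

The limit $\Theta_\infty$ is also bounded. The function $G$ satisfies (16) without the term $2\ell$. So if $G(\ell)=O(\ell^\theta)$ with $0<\theta<5/7$, then $G(2\ell)-G(\ell)=O(\ell^{\theta-0.01})$. Starting from $\theta=0.705$, finitely many iterations show that $G$ is bounded. Extend $\Theta_\infty$ by continuity.

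Suppose that, along the subsequence, $Y_i\to Y$ in norm and $\mathrm{dist}(Y_i,\mathcal B_\ell)\le C\ell^{-0.73}$ uniformly. Replacing $Y_i$ by its conditional expectation onto $\mathcal B_\ell$ changes $\Theta(Y_i)/F_*$ by $O(\ell^{-0.03})$. Hence $\Theta(Y_i)/F_*\to\Theta_\infty(Y)$.

By (5) and (15), this applies to $\alpha_1Y$ and to $\hat p_{(0,L]}Y\hat p_{(0,L]}$ for local $Y$. So, in the reference model,
$$\Theta_\infty\circ\alpha_1=e^{-iE}\Theta_\infty,\qquad\Theta_\infty(Y)=\Theta_\infty(\hat p_\Lambda Y\hat p_\Lambda).\tag{17}$$
The second identity holds first for $\Lambda=(0,L]$. The first identity extends it to every finite interval $\Lambda$.

*The contradiction.* In the reference model, $\widetilde{\mathcal O}$ is generated by the graded-commuting algebras $\mathcal K$ and $\gamma_-(\mathrm{CAR}(\mathfrak k))$. In (B), $\mathcal K=\mathrm{CAR}(\mathfrak h_S)$. In (C), $\mathcal K=\mathrm{CAR}(\mathfrak h_{pp})$, by Kato–Rosenblum completeness of the wave operators for finite-rank perturbations.

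By the second identity in (17), $\Theta_\infty$ evaluates the factor $\gamma_-(\mathrm{CAR}(\mathfrak k))$ in the sea. So it is determined by its restriction to $\mathcal K$. The number-lowering part of $\mathcal K$ is spanned by operators with $\alpha_1K=e^{-i\Delta}K$, where $\Delta$ is an addition energy. By hypothesis and our scaling, $0<|\Delta-E|<2$. The first identity in (17) therefore forces $\Theta_\infty=0$, a contradiction. ∎

**Completion of the proof.** We first check that the reference model satisfies $\mathrm H(M/2,\infty)$ for some $M>0$. In (B) this is trivial, since $d_j=0$.

In (C), $X_{j,E}(T)=a(\Psi_T)$ with $\Psi_T=\int_0^Te^{it(\mathsf h-E)}\varphi_j\,dt$. The component $P_S\Psi_T$ is bounded in $T$, by the dispersive estimate and because $E$ is not an eigenvalue of $\mathsf h$. Duhamel's formula gives
$$(1-P_S)\Psi_T=i\sum_k\int_0^Te^{-iEs}\langle\varphi_k,\Psi_{T-s}\rangle\,\chi_k(s)\,ds.$$
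Split $\chi_k(s)$ at the site $\lfloor s/2\rfloor$. Then (4) and Lemma 5(a) give $|a(\chi_k(s))|_{\mathcal S}\le C(1+s)^{-q}$. Hence $|X_{j,E}(T)|_{\mathcal S}\le CT^{0.26}$, as required.

Fix this $M$. Choose $T_0$ so that
$$C'_MT^{0.3}+\max_j\|d_j\|\le M(T+1)^{1/3}\qquad(T\ge T_0)$$
throughout the neighbourhood of Lemma 7.

Because the $\hat p_\Lambda$ are norm continuous in the parameters, limits of states in $\mathcal S$ belong to the set $\mathcal S$ of the limiting model. So each $|X_{j,E}(t)|_{\mathcal S}$ is upper semicontinuous in the parameters, and $\mathrm H(M,T_0)$ holds in a smaller neighbourhood.

In that neighbourhood, Lemma 7 shows that $\mathrm H(M,T)$ implies $\mathrm H(M,T+1)$ for $T\ge T_0$. So $\mathrm H(M,T)$ holds for all $T$, and Lemma 6 gives (M) with $\kappa=0.01$. Intersecting the neighbourhoods obtained for the two seas completes the proof of Theorem 1. ∎

## References

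1. H. D. Cornean, C. Gianesello, V. Zagrebnov, *A partition-free approach to transient and steady-state charge currents*, arXiv:1005.3914.
2. V. Moldoveanu, H. D. Cornean, C.-A. Pillet, *Non-equilibrium steady-states for interacting open systems: exact results*, arXiv:1104.5399.
3. H. D. Cornean, V. Moldoveanu, C.-A. Pillet, *On the steady state correlation functions of open interacting systems*, Commun. Math. Phys. 331 (2014); arXiv:1305.4410.
4. J. Fröhlich, M. Merkli, D. Ueltschi, *Dissipative transport: thermal contacts and tunnelling junctions*, Ann. Henri Poincaré 4 (2003).
5. V. Jakšić, Y. Ogata, C.-A. Pillet, *The Green–Kubo formula for locally interacting fermionic open systems*, Ann. Henri Poincaré 8 (2007).
6. H. D. Cornean, G. Marcelli, *On the self-consistent Landauer–Büttiker formalism*, arXiv:2309.01564.
7. V. Jakšić, C.-A. Pillet, *Non-equilibrium steady states of finite quantum systems coupled to thermal reservoirs*, Commun. Math. Phys. 226 (2002).
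8. M. Merkli, M. Mück, I. M. Sigal, *Theory of non-equilibrium stationary states as a theory of resonances*, arXiv:math-ph/0603006.
9. W. De Roeck, A. Kupiainen, *'Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion*, arXiv:1005.1080.
10. H. D. Cornean, V. Moldoveanu, *On the cotunneling regime of interacting quantum dots*, arXiv:1104.5412.
11. Y. Meir, N. S. Wingreen, *Landauer formula for the current through an interacting electron region*, Phys. Rev. Lett. 68 (1992), 2512.
12. O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.
13. M. Umanskii, N. Arefyeva, G. Sultanov, A. Rubtsov, E. Polyakov, *Long-time fermionic quantum transport with controlled full-state error using an adaptive reservoir-mode window*, arXiv:2608.18049.
14. T. Eisner, B. Farkas, M. Haase, R. Nagel, *Operator Theoretic Aspects of Ergodic Theory*, Springer, 2015.
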